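# The Euler Characteristic Formula and the Singularities of Logarithmic Minimal Degenerations in Arbitrary Dimension, with an application to Calabi–Yau Threefolds with a pencil

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohno's Euler characteristic formula for degenerations of surfaces is freed from its hypotheses on the index, the Kodaira dimension and minimality, and is extended to all dimensions as a formula for the second Chern class. The singularities of logarithmic minimal degenerations of abelian or hyperelliptic varieties are determined in all dimensions by a necessary and sufficient condition. As applications, we solve Ohno's problem on strictly log minimal models and prove his three conjectures on the canonical bundle formula, two of them with the optimal constants $60$ and $42^{84}$.

## 1. Introduction

Kodaira's classification of singular elliptic fibres has partial analogues for surfaces of Kodaira dimension zero, due to Ueno, Kulikov, Crauder–Morrison and others, under restrictions on the monodromy or on the fibre. Ohno [O] treated arbitrary degenerations through their log minimal models. He proved an Euler characteristic formula when the log canonical divisor is Cartier [O, Theorem 1.1]. From it he derived a list containing all the singularities that can appear for abelian or hyperelliptic surfaces [O, Theorem 1.2]. Both arguments are specific to threefolds. We extend both theorems to every dimension and decide which singularities really occur.

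**Definition 1.1.** A *degeneration* is a projective morphism $f:X\to\mathcal D$ from a normal complex space onto a disk with coordinate $t$, with connected fibres of dimension $n$, smooth over $t\neq0$. Write $f^*(0)=\sum m_i\Theta_i$ and $\Theta=\sum\Theta_i$.

1. $f$ is *dlt* if $(X,\Theta)$ is divisorially log terminal and every $\Theta_i$ is $\mathbb Q$-Cartier.
2. $f$ is *log minimal* if it is dlt and $K_X+\Theta$ is $f$-nef. Its *rank* $\rho$ is the dimension of the dual complex of $\Theta$. For surfaces of Kodaira dimension zero, ranks $0,1,2$ are the types I, II, III of [O].
3. $f$ is *log Calabi–Yau* if $(X,\Theta)$ is log canonical and $K_X+\Theta\sim_{\mathbb Q}0$.

For a dlt degeneration put $\Delta_i=\operatorname{Diff}_{\Theta_i}(\Theta-\Theta_i)$ and $\Theta_i^\circ=\Theta_i\setminus\lfloor\Delta_i\rfloor$. Let $W\subset\Theta_i$ be a subvariety of codimension two meeting $\Theta_i^\circ$, and let $r_W$ be the Cartier index of $\Theta_i$ at a general point of $W$. On the corresponding index one cover, the preimage of $\Theta_i$ is transversally a surface quotient singularity. Let $o_W$ be the order of its group and $\mu_W$ its Milnor number, and put
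$$\delta_W=\frac1{r_W}\Big(1+\mu_W-\frac1{o_W}\Big)\ \geq 0 .$$
This vanishes exactly when the transversal surface is smooth.

**Theorem 1.1.** *Let $f$ be any dlt degeneration with $n\geq2$, and let $L$ be $f$-ample. Then for $t\ne0$*
$$c_2(X_t)\cdot L^{n-2}=\sum_i m_i\Big(c_2(\Theta_i,\Delta_i)\cdot L^{n-2}+\sum_{W\subset\Theta_i}\delta_W\,L^{n-2}\cdot W\Big),$$
*where $c_2(\Theta_i,\Delta_i)$ is the orbifold Chern class. For $n=2$ this reads*
$$e_{\rm top}(X_t)=\sum_i m_i\Big(e_{\rm orb}(\Theta_i^\circ,\Delta_i)+\sum_{p\in\Theta_i^\circ}\delta_p\Big).$$

When $n=2$ and $K_X+\Theta$ is Cartier, our expression for $\delta_p$ gives the six values of [O, Table I].

**Corollary 1.1.** *Suppose $f$ is log minimal and $K_{X_t}\equiv0$. Then every term on the right is non-negative, and all terms vanish if and only if $X_t$ is abelian or hyperelliptic. For K3 surfaces, $\delta_p\neq0$ at no more than $16$ points, and this is sharp.*

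**Theorem 1.2.** *Let $0\le\rho\le n$. A germ occurs as $(X,\Theta,x)$, $x\in\Theta$, on a log minimal degeneration of rank $\rho$ of $n$-dimensional abelian or hyperelliptic varieties if and only if it is isomorphic to*
$$(\mathbb C^d\times V'\times V'',\ \{x_1\cdots x_d=0\},\ 0)/H,\qquad 1\le d\le\rho+1,$$
*where $H$ is a finite group of diagonal matrices on $\mathbb C^d$ and $V',V''$ are representations of $H$ such that:*

- *(a) $V'\oplus V''$ is faithful;*
- *(b) $\dim V'=\rho+1-d$, and $V'$ is defined over $\mathbb Q$;*
- *(c) $\dim V''=n-\rho$, and $V''\oplus\overline{V''}$ is defined over $\mathbb Q$.*

*It occurs on such a degeneration of abelian varieties if and only if, in addition, $H$ is cyclic.*

As in [O], let $V_1(r;a,b,c)$ and $V_2(r;a,b,c)$ be the quotients of $(\mathbb C^3,\{z=0\})$ and $(\mathbb C^3,\{xy=0\})$ by $\frac1r(a,b,c)$. Taking $n=2$ gives the following.

**Corollary 1.2.** *For abelian or hyperelliptic surfaces, the germs other than normal crossings are exactly the following, with $\gcd(r,a,b)=1$ and $\zeta=e^{2\pi i/r}$.*

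- *Type I: $V_1(r;a,b,1)$, where $r\in\{2,3,4,5,6,8,10,12\}$ and $\zeta^{\pm a},\zeta^{\pm b}$ are the four roots of a rational quartic.*
- *Type II: $V_1(r;a,b,1)$ with $r\mid2a$, and $V_2(r;a,b,1)$, where $r\in\{2,3,4,6\}$.*
- *Type III: $V_1(r;1,-1,1)$ with $r\in\{2,3,4,6\}$, $V_1(2;1,0,1)$, and $V_2(2;a,b,1)$.*

*In particular, the non-cyclic groups allowed in [O, Theorem 1.2] never occur.*

The next theorem answers [O, Problem 1.1]. Let $\mathcal Q$ be the germ $(\{xy=zw\},\{xy=0\})$. We denote an involution by the image of the coordinate vector.

**Theorem 1.3.** *Let $X^s$ be the result of a $K_X$-minimal model program over $\mathcal D$ on a type III log minimal degeneration of abelian or hyperelliptic surfaces. Apart from the log minimal germs of type III, the germs that occur on $(X^s,\Theta^s)$ are exactly*
$$(\mathbb C^3,\{xyz=0\})/(y,x,-z),\qquad \mathcal Q,\qquad \mathcal Q/(y,x,-z,-w),\qquad \mathcal Q/(z,-w,x,-y).$$

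Ohno refined the canonical bundle formula by invariants $\ell^*$, $\mu^*$ and $c^*=\mu^*\ell^*$ of a singular fibre, which we recall in §4. He conjectured that $c^*$ takes finitely many values, and proved this for abelian surfaces. He also conjectured that $\prod_p\ell_p^*$ is bounded on Calabi–Yau threefolds with a pencil [O, Conjectures 7.3 and 7.2].

**Theorem 1.4.**

1. *On degenerations of surfaces of Kodaira dimension zero, $c^*$ takes finitely many values, and the largest is $60$. For K3 and Enriques surfaces, $\ell^*\le66$.*
2. *Let $X$ be a projective threefold with canonical singularities and $K_X\equiv0$, and let $X\to\mathbb P^1$ be surjective with connected fibres. Then $\prod_p\ell^*_p\le42^{84}$, and equality occurs.*

The remaining conjecture, [O, Conjecture 7.1], follows from (2) by [O, Lemma 7.6]. We do not determine its optimal constant.

**Remark 1.1.** (1) Our proof of Theorem 1.1 replaces Riemann–Roch by A'Campo's method [A]. For $n=2$ and a reduced irreducible fibre, the statement is the familiar formula for $\mathbb Q$-Gorenstein smoothings.

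(2) Toroidal models in the semistable case go back to Mumford [Mum]; see also Alexeev [Al]. Kollár [K3] proved that the identity component of the Néron model acts on every minimal model, extended this to log canonical pairs, and showed that semistable minimal fibres are semiabelic. Proposition 3.1 below is close to these results, and we include a direct proof. Without base change, Oguiso [Og] treated abelian surfaces of type I, and Kim [Ki] classified the minimal fibres whose abelian part has dimension at least $n-1$. Theorem 1.2 has no such restriction.

(3) Fibred irreducible Calabi–Yau threefolds are bounded by [EFGMS]. That theorem gives no explicit constant and does not concern the local conjecture.

In §2 we prove the formula, and in §3 Theorems 1.2 and 1.3. The two parts of Theorem 1.4 are proved in §4 and §5.

**Notation and Conventions.** We shrink $\mathcal D$ freely. For singularities of pairs see [K2], and for the minimal model program over $\mathcal D$ see [F]. A hyperelliptic variety is a non-abelian étale quotient of an abelian variety.

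A log minimal degeneration with $K_{X_t}\equiv0$ is log Calabi–Yau, since $K_X+\Theta$ is $\mathbb Q$-linearly equivalent to a nef divisor supported on $\Theta$. Let $f$ be log Calabi–Yau and let $E$ be a prime divisor over $X$ with centre in $\Theta$. We write $N(E)=\operatorname{ord}_Et$, and $A(E)$ for the log discrepancy with respect to $(X,\Theta)$. We call $E$ an *lc place* if $A(E)=0$, and put
$$\ell=\min_{A(E)=0}N(E),\qquad \lambda=\sup_E\frac{1-A(E)}{N(E)}.$$
These numbers depend only on the bimeromorphic class of $f$. If $f$ is dlt, then $\ell=\min m_i$.

A finite normal cover of $X$ which is étale outside $\Theta$ is again log Calabi–Yau, after Stein factorization. If $E'$ lies above $E$ with ramification index $\epsilon$, then
$$A(E')=\epsilon A(E),\qquad \operatorname{ord}_{E'}t=\epsilon N(E).\tag{1}$$

## 2. The Euler characteristic formula

Fix $i$, and let $\pi:Y\to X\setminus\bigcup_{j\ne i}\Theta_j$ be the normalized base change $t=u^{m_i}$. It is a cyclic cover, étale in codimension one. A point $x\in\Theta_i^\circ$ at which $\Theta_i$ has index $r_x$ has $m_i/r_x$ preimages $y$, and each $(Y,y)$ is the index one cover. Put $S=\operatorname{div}u$. The pair $(Y,S)$ is plt, so $S$ is normal and klt, and $K_S=\pi^*(K_{\Theta_i}+\Delta_i)$.

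Suppose $n=2$. Then $(S,y)$ is a quotient singularity with the $\mathbb Q$-Gorenstein smoothing $u$. It is therefore smooth, Du Val, or of type $\frac1{dq^2}(1,dqa-1)$ [KSB, Proposition 3.10]. Its Milnor fibre has Euler number $1+\mu_x$, where $\mu_x$ is respectively $0$, the rank, or $d-1$ [LW]. The local group of the orbifold $(\Theta_i^\circ,\Delta_i)$ at $x$ has order $r_xo_x$. Hence, integrating with respect to the Euler number,
$$e_{\rm orb}(\Theta_i^\circ,\Delta_i)=\int_{\Theta_i^\circ}\frac1{r_xo_x}\,de .$$

*Proof of Theorem 1.1.* First let $n=2$. Let $\psi(x)$ be the Euler number of the Milnor fibre of $f$ at $x$. Since the nearby cycles compute $H^*(X_t)$, we have $e_{\rm top}(X_t)=\int_\Theta\psi\,de$.

Let $x\in\Theta_i^\circ$. The map $\pi$ identifies nearby fibres, so the Milnor fibre at $x$ is the disjoint union of those at its preimages. Thus
$$\psi(x)=\frac{m_i}{r_x}(1+\mu_x)=m_i\Big(\frac1{r_xo_x}+\delta_x\Big).$$

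Let $x\in\Theta_i\cap\Theta_j$ with $i\neq j$. Take a cover of the germ, étale in codimension one, on which both divisors become Cartier. It is étale over the smooth locus, so it is dlt and in particular Cohen–Macaulay. The two divisors therefore meet in a reduced curve, which is normal by [K2, Theorem 4.16]. This smooth curve is cut out by two equations, so the cover is smooth. On it, $t$ is a monomial in at least two coordinates, and its Milnor fibre has Euler number zero. That fibre is an unramified cover of the Milnor fibre at $x$. Hence $\psi(x)=0$, and the formula follows.

Now let $k=n-2>0$. By homogeneity we may assume $X\subset\mathbb P^N\times\mathcal D$ and $L=\mathcal O(1)$. Cut by $k$ general hyperplanes of $\mathbb P^N$. By Bertini's theorem on a log resolution, we get a dlt degeneration of surfaces with the same $m_i$. The covers $\pi$ commute with cutting. Each of the finitely many $W$ with $\delta_W\ne0$ gives $L^k\cdot W$ points with invariant $\delta_W$, and no other point contributes.

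Let $(V,\Delta)$ be $(X_t,0)$ or $(\Theta_i,\Delta_i)$. It is an orbifold with normal crossing boundary in codimension two. By the conormal sequence and the orbifold Gauss–Bonnet theorem, its surface section, with $\lfloor\Delta\rfloor$ removed, has orbifold Euler number
$$c_2(V,\Delta)\cdot L^k+k\,(K_V+\Delta)\cdot L^{k+1}+\binom{k+1}2L^n\cdot V .$$
By adjunction, the last two terms are the intersection of $V$ with a fixed class on $X$. Since $X_t\sim\sum m_i\Theta_i$, they cancel from the formula for the surface sections. ∎

*Proof of Corollary 1.1.* We have $K_{\Theta_i}+\Delta_i\equiv0$. By [GT, Theorem B], a $\mathbb Q$-factorial projective dlt pair with standard coefficients and $K+\Delta\equiv 0$ satisfies $c_2\cdot L^{n-2}\ge0$ for ample $L$, and hence for nef $L$. We apply this to a small $\mathbb Q$-factorialization of $\Theta_i$, which changes nothing outside a subset of $\Theta_i$ of codimension three. This proves non-negativity. By Yau's theorem, the left side vanishes exactly when $X_t$ is an étale quotient of an abelian variety.

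For K3 surfaces, $K_X+\Theta\sim\alpha f^*(0)$ with $\alpha m_i\in\mathbb Z$. So $S$ is Gorenstein, hence Du Val, and each non-zero $m_i\delta_p$ is at least $3/2$. Their sum is at most $24$. A general pencil of quartics through a Kummer quartic has $16$ such points. ∎

**Remark 2.1.** For $n\geq3$, the Euler number cannot replace $c_2$ in this criterion. The product of a nodal K3 degeneration with an elliptic curve has $e_{\rm top}(X_t)=0$ and some $\delta_W\neq0$.

## 3. Non-semistable degenerations of abelian or hyperelliptic varieties

### 3.1. Toroidal covers

Let $Y$ be a log Calabi–Yau degeneration of abelian varieties with base coordinate $u$, reduced central fibre $Y_0$ and unipotent monodromy. Choose a section through a smooth point of $Y_0$, and view $Y$ also as a projective scheme over $R=\mathbb C\{u\}$. Let $\mathcal N$ be the Néron model of its generic fibre. By Grothendieck's criterion, the identity component $G$ of the special fibre $\mathcal N_0$ is semi-abelian [BLR, §7.4].

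**Proposition 3.1.** *Every component of $\mathcal N_0$ is an lc place, and $G$ acts algebraically on $Y_0$. For $y\in Y_0$, the identity component $T_y$ of the stabilizer is a torus. If $k=\dim T_y$, then*
$$(Y,Y_0,y)\cong(U,\partial U,o)\times(\mathbb C^{n-k},0),$$
*where $U$ is an affine toric variety of dimension $k+1$ with fixed point $o$. Here $u$ is a monomial, and $\{o\}\times\mathbb C^{n-k}$ is the germ of the orbit $Gy$.*

*Proof. Step 1: the action.* Let $\omega$ be an invariant generator of $\Omega^n_{\mathcal N/R}$. As a section of $K_Y+Y_0$, the form $\omega\wedge du/u$ has a vertical, numerically trivial divisor, say $aY_0$. Let $Y^{\rm sm}$ be the smooth locus of $Y$ over $R$. The Néron property gives a morphism $Y^{\rm sm}\to\mathcal N$, so $a\geq0$. Each component of $\mathcal N_0$ has log discrepancy $-a$, so $a=0$. Thus $Y^{\rm sm}\to\mathcal N$ is étale and birational, hence an open immersion.

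Let $\xi_1,\dots,\xi_n$ be a basis of the invariant vector fields of $\mathcal N/R$. They extend from $Y^{\rm sm}$ to $Y$ by normality. They commute and the fibres are compact, so they define an action of $\mathbb C^n$ on $Y$. On the dense subset $Y_0^{\rm sm}\subset\mathcal N_0$ it is the action of $G$ by translations. So $G$ acts on $Y_0$, and the action is algebraic because its graph is the closure of an algebraic graph. The stabilizer of $y$ acts faithfully on high order jets at $y$, so it is affine. Therefore $T_y$ is a torus.

*Step 2: a slice.* Let $v\in\operatorname{Lie}G$ satisfy $\exp v=1$, and let $s$ be our section. The map $(v',u)\mapsto v'\cdot s(u)$ is locally biholomorphic at $(v,0)$. So $v$ extends to a holomorphic $v(u)$ with $v(u)\cdot s(u)=s(u)$. A translation with a fixed point is trivial, so the flow of $\sum v_j(u)\xi_j$ has period one.

Apply this to a basis of $\pi_1(T_y)$. After changing the $R$-basis, $\xi_1,\dots,\xi_k$ generate an action of $\mathbb T=(S^1)^k$ on $Y$ fixing $y$, and the other $\xi_i$ are independent at $y$. By averaging, choose $\mathbb T$-invariant functions $z_j$ vanishing at $y$ with $(\xi_iz_j)(y)=\delta_{ij}$ for $i,j>k$. Put $S=\{z=0\}$. By the implicit function theorem, the flows give an isomorphism of germs $S\times\mathbb C^{n-k}\to Y$. So $S$ is normal of dimension $k+1$, and $\xi_1,\dots,\xi_k$ span the tangent spaces to the fibres of $u|_S$ wherever it is smooth.

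*Step 3: monomials.* Let $\varphi\neq0$ be a $\mathbb T$-eigenfunction on $(S,y)$. The fields $\xi_1,\dots,\xi_k$ are tangent to each component of $\operatorname{div}\varphi$, so these components lie in $\{u=0\}$. The quotient of two eigenfunctions of equal weight is killed by these fields. It is thus a meromorphic function of $u$ near a smooth point of $S\cap Y_0$, and hence on the whole germ.

Split the weight homomorphism over its image, which is free. The group of quotients of eigenfunctions becomes $R^\times\times M$, where $M$ is a lattice of rank at most $k+1$ containing $u$. The monoid $P=M\cap\mathcal O_{S,y}$ is defined by finitely many inequalities, one for each branch of $\{u=0\}$. It has no unit other than $1$. So $U=\operatorname{Spec}\mathbb C[P]$ is toric with a fixed point $o$.

The maximal ideal of $\mathcal O_{S,y}$ is generated by eigenfunctions, hence by $P\setminus\{1\}$. Therefore $(S,y)\to(U,o)$ is a closed embedding, and an isomorphism by dimension. Finally, $\partial U=\{u=0\}$, because $u$ is a monomial and all monomials are invertible where $u\neq0$. ∎

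Now let $X$ be any log Calabi–Yau degeneration of abelian or hyperelliptic varieties. Put $\Pi=\pi_1(X\setminus\Theta)$. The translation lattice $\Lambda$ of the Bieberbach group $\pi_1(X_t)$ is characteristic, hence normal in $\Pi$. Let $\tau\in\Pi$ lift a generator of $\pi_1(\mathcal D\setminus 0)$, and let $Y_e\to X$ be the finite normal cover defined by $\Lambda\langle\tau^e\rangle$. It is a degeneration of abelian varieties over the disk $t=u^e$.

For sufficiently divisible $e$, the element $\tau^e$ is central in $\Pi/\Lambda$, and $Y=Y_e$ has reduced fibre and unipotent monodromy. Thus
$$X=Y/\Gamma,\tag{2}$$
where $Y$ is as in Proposition 3.1 and the finite group $\Gamma$ acts freely outside $Y_0$. If $X_t$ is abelian, $\Gamma$ is cyclic. By the Néron property, $\Gamma$ acts on $\mathcal N$ and normalizes the translations. So it acts on $G$ by group automorphisms, compatibly with the action of $G$ on $Y_0$.

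The following lemma is akin to Campana's remark on multiple abelian fibres [C, Remark 1.3].

**Lemma 3.1.** *For a log Calabi–Yau degeneration of abelian varieties with unipotent monodromy, $\ell$ divides every $N(E)$.*

*Proof.* Let $K_e$ be the fraction field of $\mathbb C\{t^{1/e}\}$. The generic fibre is a torsor, of order $P$ say, under a semistable abelian variety $\mathcal A$ over $K_1$. The sections of the identity component of the Néron model form a divisible subgroup of finite index in $\mathcal A(K_e)$. So the Kummer sequence gives
$$H^1(K_e,\mathcal A)=\mathcal A_{\rm tors}/(\tau^e-1)\mathcal A_{\rm tors},$$
where $\tau$ is the monodromy. Since $(\tau-1)^2=0$, we have $\tau^e-1=e(\tau-1)$, and this group is independent of $e$. Restriction from $K_1$ to $K_e$ is $1+\tau+\dots+\tau^{e-1}$, which is multiplication by $e$. Thus the torsor has a $K_e$-point if and only if $P\mid e$.

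An arc transversal to $E$ is a $K_{N(E)}$-point, so $P\mid N(E)$. The identity component of the Néron model over $K_P$ commutes with further base change, so it gives an lc place by Proposition 3.1. By (1), $\ell\le P$. Hence $\ell=P$. ∎

### 3.2. Proof of Theorem 1.2

*Necessity.* Use (2). Choose $y$ above $x$, and put $d=k+1$ and $O=\{o\}\times\mathbb C^{n-k}$. The image of $O$ is a log canonical centre of codimension $d$. At its general point, $X$ is smooth and $d$ distinct components of $\Theta$ cross normally. By Abhyankar's lemma, at a general point of $O$ the divisor $Y_0$ has exactly one branch above each of them. Since $Y$ is a product along $O$, the cone of $U$ has $d$ rays and is simplicial. Moreover, the stabilizer $\Gamma_y$ preserves each branch.

Thus $(Y,y)$ is the quotient of $\mathbb C^d\times\mathbb C^{n-k}$ by a diagonal group $H_1$ without reflections, acting on the first factor. This is the universal cover over the smooth locus, so $\Gamma_y$ lifts to an extension $\widetilde H$ of $\Gamma_y$ by $H_1$. After linearization, $\widetilde H$ acts diagonally on $\mathbb C^d$, and through $\Gamma_y$ on
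$$V=T_yO=\operatorname{Lie}(G/T_y).$$

Let $H_0\supset H_1$ be the kernel of the action on $V$. It is the stabilizer of a general point of $0\times V$, whose image in $X$ is smooth. So $H_0$ is generated by diagonal reflections, and dividing by it just replaces each $x_i$ by a power. The group $H=\widetilde H/H_0$ is a quotient of $\Gamma_y$ and is faithful on $V$. It acts freely where $x_1\cdots x_d\ne0$, so it is also faithful on $\mathbb C^d$. It is cyclic if $X_t$ is abelian.

Let $T\subset G$ be the maximal torus. It has a fixed point on $Y_0$ by Borel's theorem, so $\dim T=\max_y k=\rho$. Take $V'=\operatorname{Lie}(T/T_y)$ and $V''=\operatorname{Lie}(G/T)$. The cocharacter lattice of $T/T_y$ gives (b), and $H_1(G/T,\mathbb Q)$ gives (c).

*Sufficiency.* Write $V'=M\otimes\mathbb C$ for an $H$-lattice $M$. By (c), $V''$ is a sum of real characters and CM types of cyclotomic fields. Hence $V''=\operatorname{Lie}B$ for an abelian variety $B$ with an action of $H$.

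Choose positive integers $n_1,\dots,n_d$ with greatest common divisor one, and put $u=\prod x_i^{n_i}$. Then $H$ acts on $u$ by a character $\chi$. The characters of the $x_i$ generate the dual of $H$. So if $H$ is cyclic, we can and do choose the $n_i$ so that $\chi$ is faithful.

Complete $u$ to a basis $w_1,\dots,w_{d-1},u$ of the Laurent monomials. The cone of $\mathbb C^d$ is then the cone over a rational simplex $\sigma\subset\mathbb R^{d-1}$. Multiplying the $w_j$ by powers of $u$, we may assume $\sigma\subset(0,h)^{d-1}$ for a multiple $h$ of $|H|$.

Subdivide $[0,h]^{d-1}$ by the lower convex hull of the heights $0$ at the vertices of $\sigma$ and $1$ at those of the cube. Extend periodically. Take the product with the Delaunay decomposition of $hM\subset M_{\mathbb R}$ for an $H$-invariant positive definite rational form. This is a periodic regular decomposition of $\mathbb R^\rho$ having $\sigma\times\{0\}$ as a cell. Mumford's construction [Mum] turns it into a projective toroidal log Calabi–Yau degeneration $Y$ with fibres $(\mathbb C^*/u^{h\mathbb Z})^\rho$.

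The group $H$ acts on $Y\times B$ by scaling $(w,u)$ and through its actions on $M$ and $B$. An element $\neq1$ either moves $u$ or translates the first $d-1$ elliptic factors non-trivially. So the action is free over $u\ne0$. Thus $X'=(Y\times B)/H$ is a log Calabi–Yau degeneration of abelian or hyperelliptic varieties, and its fibres are abelian if $\chi$ is faithful.

In the chart $\mathbb C^d\times(M\otimes\mathbb C^*)\times B$, the point $(0,1,0)$ gives the required germ $(X',x)$. Its $d$ branches belong to distinct components, because the vertices of $\sigma\times\{0\}$ are $H$-fixed and distinct modulo periods. By (a), the pair has simple normal crossings at the general point of every stratum through $x$. So it is dlt near $x$.

Finally, take a log resolution which is an isomorphism over the simple normal crossing locus, and run the log minimal model program over $X'$. The resulting $\mathbb Q$-factorial dlt modification $X\to X'$ is small over the dlt locus. It is therefore an isomorphism over the smooth fibres and near the quotient singularity $x$. It is log minimal, and its rank is the toric rank $\rho$, as shown above. ∎

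### 3.3. Proof of Theorem 1.3

The central fibre of $X^s$ is a multiple $m\Theta^s$ of its support. An lc place $E$ has discrepancy $N(E)/m-1$ over $X^s$. If $E$ is exceptional this is positive, since $E$ was either contracted by the program or exceptional over the smooth locus of $X$. So $m=\ell$, and
$$N(E)>\ell\quad\text{for every exceptional lc place }E.\tag{3}$$

Write $X^s=Y/\Gamma$ as in (2). Here $G$ is a two-dimensional torus. Let $\Gamma_0$ be the kernel of $\Gamma\to\operatorname{Aut}G=GL_2(\mathbb Z)$. An lc place of $Y$ is locally a toric divisor, on which the $\xi_j$ are generically independent. Its inertia group therefore lies in $\Gamma_0$, and $Y/\Gamma_0\to X^s$ is unramified along all lc places.

An element of $\Pi$ above $\Gamma_0$ acts trivially on $H_1(G)\subset\Lambda$. By duality it acts trivially on the quotient too. Hence $Y/\Gamma_0$ is a degeneration of abelian surfaces with unipotent monodromy. By Lemma 3.1, adjoining $t^{1/\ell}$ to it is unramified along every divisor. The result is Galois over $X^s$ and has reduced fibre, so we may take it as $Y$. Now $\Gamma$ has trivial inertia at every lc place.

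By (3), the cone of $U$ is the cone over a lattice polytope whose only lattice points are its vertices. This is a point, a unit segment, a unimodular triangle or a unit square. So $(Y,Y_0,y)$ has normal crossings or is $\mathcal Q$.

An element of $\Gamma_y$ acting trivially on $G$ lies, after linearization, in the torus of $U$. It then fixes some toric divisor over $U$ pointwise, so it is trivial. Thus $\Gamma_y\subset GL_2(\mathbb Z)$. We now use that $\Gamma_y$ acts freely outside $Y_0$.

- If $k=0$, the germ is as in Theorem 1.2.
- If $k=1$, then $\Gamma_y$ preserves $T_y$ and embeds in $\{\pm1\}^2$. An involution exchanging the two branches would fix points outside $Y_0$. So the branches are preserved, and the germ is as in Theorem 1.2.
- If $k=2$, then $\Gamma_y$ embeds in the symmetry group of the polygon. A rotation of prime order permutes suitable coordinates freely, so it fixes points outside $Y_0$. Hence $\Gamma_y$ is trivial or generated by one reflection. Its normal form is $(y,x,\epsilon z)$ for the triangle, and $(y,x,\epsilon z,\epsilon w)$ or $(z,\epsilon w,x,\epsilon y)$ for the square, with $\epsilon=\pm1$. Freeness forces $\epsilon=-1$.

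Conversely, any $\mathbb Q$-factorial log Calabi–Yau model with fibre $\ell\Theta$ satisfying (3) is the end of a $K$-minimal model program on its dlt modification. Let $Y$ be the fibre product of the nodal Tate curves with parameters $q(u)$ and $q(-u)$, with coordinates $a,b$.

For $q=u+u^2$ the factors are not isogenous, so $Y$ is $\mathbb Q$-factorial. Then $Y$ and its quotients by $(a^{-1},-b,u)$ and $(b,a,-u)$ give the last three germs. For $q=u$, the closure of $\{a^2=b^2\}$ is not $\mathbb Q$-Cartier at the node and is invariant under $(b,a,-u)$. So both small resolutions are projective and equivariant. On one of them the involution fixes the triple points, which gives the first germ. ∎

## 4. Canonical bundle formulae

### 4.1. Review of Ohno's invariants

Let $X$ be a $\mathbb Q$-factorial log minimal degeneration of surfaces of Kodaira dimension zero. Let $X^s$ be the result of a $K_X$-minimal model program, and let $Z$ be a terminal minimal model. By definition [O, §7.2], the fibre of $X^s$ is $\ell^*\Theta^s$, and $(Z,\mu^*Z_0)$ is crepant to $(X^s,0)$. The argument for (3) shows that $\ell^*=\ell$.

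It follows that $A(E)+(\mu^*+1/\ell)N(E)$ is the log discrepancy of $E$ over $Z$. This is at least $1$, with equality exactly for the components of $Z_0$. Therefore
$$\lambda=\mu^*+1/\ell=\operatorname{lct}(Z,Z_0),\qquad c^*=\lambda\ell-1,$$
and the supremum defining $\lambda$ is attained exactly at the components of $Z_0$. Since $\lambda\geq1/\ell$, only divisors with $A(E)<1$ and $N(E)\le\ell$ matter. To prove finiteness of the values of $\lambda\ell$, it thus suffices to bound the denominators of $A(E)$ and $N(E)/\ell$.

### 4.2. Abelian or hyperelliptic case

**Proposition 4.1.** *For each $n$, the number $\lambda\ell$ takes finitely many values on log minimal degenerations of $n$-dimensional abelian or hyperelliptic varieties. For $n=2$ it is at most $12$.*

*Proof.* Let $H$ be the group of Theorem 1.2 at a point of the centre of $E$. Its order is bounded, because $H\subset GL_{2n}(\mathbb Q)$. Since $|H|$ kills the local class group,
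$$|H|A(E)\in\mathbb Z,\qquad |H|N(E)\geq\ell.\tag{4}$$
For $n=2$ we have $|H|\le12$, which gives the last assertion.

Choose the least $e$ for which $Y_e$ has unipotent monodromy. Both $e$ and $[\pi_1(X_t):\Lambda]$ are bounded in terms of $n$, and hence so is the degree $D$ of $Y_e\to X$. Let $P$ be the least order of $t$ along an lc place of $Y_e$. By Lemma 3.1 and (1), all $N(E)$ lie in $(P/D!)\mathbb Z$, while $\ell\le P$. So $N(E)/\ell$ has denominator at most $D!$. ∎

### 4.3. K3 and Enriques case

The next lemma is the count used by Mukai [Muk, §1] for symplectic automorphisms.

**Lemma 4.1.** *Let $r>1$. If a positive integer $h$ is an integral combination of the numbers $|1-\zeta|^{-2}$, for primitive $r$-th roots of unity $\zeta$, then $r<12h$.*

*Proof.* The sum of $|1-\zeta|^{-2}$ over all $r$-th roots $\zeta\neq1$ is $(r^2-1)/12$. By Möbius inversion, the sum over the primitive ones is $\frac{r^2}{12}\prod_{p\mid r}(1-p^{-2})$. Taking the trace of $h$ from $\mathbb Q(\zeta)$ to $\mathbb Q$ shows that $r\prod_{p\mid r}(1+1/p)$ divides $12h$. ∎

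**Proposition 4.2.** *For degenerations of K3 surfaces, $\ell A(E)\in\mathbb Z$, $\ell\le66$ and $\lambda\ell\le61$. Both bounds are attained.*

*Proof.* Write $K_X+\Theta\sim\alpha f^*(0)$, and let $I$ be the denominator of $\alpha$. Then
$$A(E)+\alpha N(E)\in\mathbb Z.\tag{5}$$
So $I\mid\ell$ and $IA(E)\in\mathbb Z$.

Let $Y$ be the normalized base change of degree $\operatorname{lcm}(m_i)$, and let $g$ generate its Galois group. Then $Y_0$ is reduced and Gorenstein, with $\omega_{Y_0}\cong\mathcal O_{Y_0}$ and $\chi(\mathcal O_{Y_0})=2$. In particular $H^1(\mathcal O_{Y_0})=0$.

On $H^0(\omega_{Y_0})$, the element $g$ acts by a primitive $I$-th root of unity. This root is an eigenvalue of the monodromy on $\operatorname{Gr}^W_{2+\rho}$ of the limit mixed Hodge structure. That piece has rank two in type II and rank one in type III, by [Ku] and [O, Proposition 5.1]. So $I\in\{1,2,3,4,6\}$ in type II and $I\le2$ in type III. In these types either $\lambda\ell=1$ or $\lambda\le5/6$, so it is enough to show $\ell\le66$.

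*Case type II.* Each component $S$ of $Y_0$ is normal. With its double locus $C$ it forms a plt pair with $K_S+C\sim0$. So $S$ has Du Val singularities and is rational or birationally elliptic ruled, and $C$ consists of disjoint elliptic curves in the smooth locus (see [O, §3.2]). Hence $2=\sum_S\chi(\mathcal O_S)$, and exactly two components are rational.

Let $S$ be the minimal resolution of one of them, lying above $\Theta_i$. Either $g$ preserves this component and acts on $S$ with order $m_i$, or it exchanges the two and $g^2$ acts on $S$ with order $m_i/2$. The action on the logarithmic 2-form of $S$ has order at most $6$ in the first case and at most $3$ in the second. So $m_i\le6r$, where $r$ is the order of the subgroup $\langle\sigma\rangle$ preserving this form.

Suppose $r>1$. A fixed point of $\sigma$ outside $C$ has eigenvalues $\zeta,\zeta^{-1}$ of order $r$. It contributes $|1-\zeta|^{-2}$ to the holomorphic Lefschetz formula. The curve $C$ is connected, and $\sigma$ acts on it by a translation because it preserves the residue. If it fixes $C$ pointwise, with normal eigenvalue $\zeta$, the contribution is $C^2|1-\zeta|^{-2}$. The total is $\chi(\mathcal O_S)=1$. So $r\le11$ by Lemma 4.1, and $\ell\le66$.

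*Case type III.* After a base change of degree $I\le2$, it suffices to show $\ell\le23$ when $I=1$. Then all $A(E)$ are integers, so $\lambda=1/\ell$. By §4.1, $Z_0=\ell F$ with $F$ reduced and $K_Z+F\sim0$.

Now take for $Y$ the normalized base change $t=u^\ell$ of $Z$. Locally it is the canonical cover. As above, $g$ has Lefschetz number $2$ on $H^*(\mathcal O_{Y_0})$. Its fixed points lie over the finitely many points of index $\ell$.

We may assume $\ell\geq5$. By Mori's classification [Mo], at a fixed point $Y$ is $\{x_1x_2=h(x_3^\ell,x_4)\}$, and $g$ has eigenvalues $(\zeta^a,\zeta^{-a},\zeta,1)$ with $\zeta$ and $\zeta^a$ primitive. The number $\nu=\operatorname{ord}h(0,x_4)$ is finite. Since $K_Y+Y_0$ has an invariant generator, $u$ has the same weight as $x_3$.

We apply the Lefschetz formula for singular varieties [BFQ] to the local complete intersection $Y_0$. Restricting the Koszul complex of its two equations to the $x_4$-axis gives the local term
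$$\frac{\nu(1-\zeta)}{(1-\zeta^a)(1-\zeta^{-a})(1-\zeta)}=\nu\,|1-\zeta^a|^{-2}.$$
Lemma 4.1 gives $\ell\le23$.

*Case type I.* Here $g$ has order $\ell$ on the minimal resolution $S$ of $Y_0$, which is a K3 surface. By Keum [Ke1], $\varphi(\ell)\le20$. So $\ell\le60$ or $\ell=66$. Since $\lambda\le1$, only $\ell=66$ remains. By [Ke2], the pair $(S,\langle g\rangle)$ is then unique:
$$S:\ y^2=x^3+s+s^{12},\qquad (x,y,s)\mapsto(\zeta^2x,\zeta^3y,\zeta^6s),\quad \zeta=e^{2\pi i/66}.\tag{6}$$
This automorphism multiplies the 2-form by $\zeta^5$, so $I=66$. It fixes no curve pointwise, and it acts on the zero section with order $11$. The Picard number is $22-\varphi(66)=2$, so the zero section is the only $(-2)$-curve.

Suppose $\lambda\ell>61$, and let $E$ attain $\lambda$. Then $N(E)=1$ and $66A(E)<5$. By (5), $66A(E)$ is prime to $66$, so it equals $1$. The divisor $E'$ over $Y$ above $E$ is fixed pointwise by $g$ and has $A(E')=1$. Its centre is therefore a point. This point is singular on $Y_0$, since otherwise $A(E')\geq2$. So it is the contracted zero section.

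There $Y_0=\{x_1x_3=x_2^2\}$, where the $x_j$ are eigenfunctions on $Y$ and $x_1,x_3$ have different weights. By inversion of adjunction, $(Y,Y_0+\frac12\operatorname{div}x_1x_3)$ is log canonical. So $x_1$ and $x_3$ both vanish to order exactly one along $E'$. Their ratio restricts to a non-zero function on $E'$, where $g$ acts trivially. Hence their weights agree, a contradiction.

Finally, let (6) act on $S\times\mathcal D$ together with $u\mapsto\zeta u$. The quotient is log minimal with $\ell=66$. At $x=y=s=0$, the toric divisor with weights $\frac1{66}(2,3,1)$ has $N=1$ and $A=5/66$. So $\lambda\ell=61$. ∎

*Proof of Theorem 1.4 (1).* Only Enriques surfaces remain. A square root of a relative bicanonical form defines a K3 double cover over the same disk, with invariants $\tilde\ell,\tilde\lambda$. By (1), $\ell\le\tilde\ell\le66$ and $2\tilde\ell A(E)\in\mathbb Z$. This gives finiteness.

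Let $E$ attain $\lambda$. If $N(E)\geq2$, then $\lambda\ell\le33$. If $N(E)=1$, we can make the cover unramified along $E$ by multiplying the form by $t$ if necessary. Then $\tilde\ell A(E)\in\mathbb Z$ and $\lambda\ell\le\tilde\lambda\tilde\ell\le61$. ∎

## 5. Bounding the multiplicities on Calabi–Yau threefolds with a pencil

*Proof of Theorem 1.4 (2).* We may assume that $X$ is terminal. The canonical bundle formula ([FM], [O, §7]) gives
$$\sum_p(1-\lambda_p)=2-\deg M,\qquad \deg M\geq0,\tag{7}$$
where $M$ is the moduli part. Write $\lambda_p=(1-A_p)/N_p$ using a divisor that attains it. If $\ell_p>1$, then $\lambda_p<1$.

*K3 or Enriques fibres.* By (7), it suffices to show $\ell_p\le42^{42(1-\lambda_p)}$. Kollár [K1] proved that the log canonical threshold of an integral divisor on a log canonical threefold never lies in $(41/42,1)$. This settles the case $\ell_p\le42$.

Let $\ell_p>42$. If $N_p\geq2$, then $1-\lambda_p\geq1/2$. If $N_p=1$, then §4.3 shows that $1-\lambda_p=A_p\in\frac1m\mathbb Z$ for some $42<m\le66$. Since $A_p\geq1/42$, we get $A_p\geq2/m\geq1/33$. In both cases the claim follows from $42^{42/33}>66$.

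*Abelian or hyperelliptic fibres.* The canonical index of the fibre divides $12$, and its canonical cover has $b_2=6$. The least common multiple of all $m$ with $\varphi(m)\le6$ is $2520$. So [FM, Theorem 3.1] gives $J\deg M\in\mathbb Z$ for $J=12\cdot2520$. By (4) and Corollary 1.2, $JA_p\in\mathbb Z$ and $\ell_p\le12N_p$. Moreover $1-\lambda_p\geq1/12$ whenever $\ell_p>1$, so there are at most $24$ such points.

At most four points have $N_p\geq2$. Number them so that $\lambda_1\geq\dots\geq\lambda_j$. By (7), $J(\lambda_1+\dots+\lambda_j)\in\mathbb Z$. Hence
$$\frac1{JN_1\cdots N_{i-1}}\le\lambda_i+\dots+\lambda_j\le\frac4{N_i}.$$
By induction, $N_1\cdots N_j\le(4J)^{15}$. Since $4J<42^4$,
$$\prod_p\ell_p\le12^{24}(4J)^{15}<42^{84}.$$

*Equality.* Let $S$ be the K3 surface that minimally resolves
$$\{y^2=x^3+z^7+w^{42}\}\subset\mathbb P(21,14,6,1).$$
Let $C$ be the smooth projective curve $u^{42}=t^{84}-1$. Divide $S\times C$ by $(w,u)\mapsto(\zeta w,\zeta u)$, where $\zeta=e^{2\pi i/42}$. Over each of the $84$ branch points, the quotient is log minimal with $\ell_p=42$.

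Along the fixed curve $w=0$, the divisor with weights $\frac1{42}(0,1,1)$ has $N=1$ and $A=1/42$. So $\lambda_p=41/42$. The family is isotrivial, so $\deg M=0$. By the canonical bundle formula, the canonical divisor of a relative minimal model is the pull-back of a divisor of degree $-2+84/42=0$. This threefold has $\prod_p\ell_p=42^{84}$. ∎
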